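\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\mm}{\mu_{\min}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\demb}{d_{\mathrm{emb}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title[Degrees of canonical surfaces]{On the maximal degree of canonical surfaces with given geometric genus}
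\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface of general type with $p_g=p$ and birational canonical map has a canonical image of degree $d$, where $3p-7\le d\le 9p+9$. For every $p\ge 39$ we find a surface which is embedded by its canonical system with $d=9p$; a birational morphism of this degree exists for every $p\ge20$. This determines the maximal canonical degree up to an error of at most $9$, and exactly for irregular surfaces.

We then show that the upper bound $d=9p+9$ is attained, again by an embedding, for all $p\equiv 24 \pmod{50}$, $p\ge 2124$. Finally, for $p\ge300$, every integer $d$ with $3p-7\le d\le 9p-190$ is the degree of a canonical surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and earlier results on canonical surfaces of high degree}

Throughout, $S$ is a smooth minimal complex surface of general type, and $\Phi:S\dashrightarrow \PP^{p_g-1}$ is its canonical map, with image $\Sigma$.

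\begin{defin}
If $\Phi$ is birational onto $\Sigma$, then $S$ is called a {\bf canonical surface}, of {\bf canonical degree} $d:=\deg\Sigma$. We write $\dmax(p)$ for the largest degree of a canonical surface with $p_g=p$, and $\demb(p)$ for the largest degree of one for which $\Phi$ is an embedding.
\end{defin}

The inequalities of Castelnuovo (see \cite[Remarque 5.6]{Be}) and of Bogomolov--Miyaoka--Yau give, for a canonical surface with $p_g=p$ and irregularity $q$,
\begin{equation}\label{bounds}
3p-7\ \le\ d\ \le\ K_S^2\ \le\ 9(p+1-q).
\end{equation}
The first of the following two problems is posed by Catanese in the introduction of \cite{Ca18}. The second, for $p=4$, goes back to Enriques.

\begin{question}\label{q1}
Determine $\dmax(p)$ and $\demb(p)$.
\end{question}

\begin{question}\label{q2}
For given $p$, which integers $d$ in the range \eqref{bounds} are canonical degrees?
\end{question}

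For $p=4$ all degrees from $5$ to $28$ occur, see \cite{Ca99,Ca18}. Bauer and Catanese \cite{BC} found a canonical surface with $p=4$ and $K^2=45$, but its canonical system has a fixed part and $d$ is only $19$. In \cite{Ca18} the value $d=8(p+1)$ is reached for $p=5,6$ with surfaces isogenous to a product, which can give no more. For unbounded $p$, the surfaces with $K^2=3p-7$ are described in \cite{AK}, and Ashikaga \cite{As} constructed birational canonical morphisms in a large region below the line $K^2=8\chi$.

Near the upper bound two facts are known. First, sufficiently deep covers of a compact ball quotient have very ample canonical bundle \cite{Ye}. Applied to congruence towers with $q=0$ \cite{Ro}, this gives $\demb(p)=9p+9$ for some infinite sequence of values of $p$, which cannot be prescribed. Second, Stover \cite{St} (see also \cite{Vi}) showed that the abelian covers of the Cartwright--Steger surface have $q=1$, hence $K^2=9p_g$. Rito \cite{Ri} computed the canonical map of one such cover, with $p_g=3$: it has degree $27$ onto $\PP^2$.

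Our first result answers Question \ref{q1} up to an error of at most $9$, for all but finitely many $p$.

\bigskip
{\bf Theorem \ref{irregular}.} {\em For every $p\ge20$ there is a canonical surface with $p_g=p$, $q=1$ and $d=K^2=9p$. For $p\ge 39$ its canonical map is an embedding, so that
$$9p\ \le\ \demb(p)\ \le\ \dmax(p)\ \le\ 9p+9 .$$}

By \eqref{bounds}, $9p$ is the exact maximum among irregular surfaces. The second result gives the exact maximum among all surfaces along an arithmetic progression.

\bigskip
{\bf Theorem \ref{regular}.} {\em If $p\equiv 24\pmod{50}$ and $p\ge2124$, then
$$\demb(p)=\dmax(p)=9p+9.$$}

The third one settles Question \ref{q2}, for each large $p$, for all but fewer than $200$ values of $d$.

\bigskip
{\bf Theorem \ref{all}.} {\em If $p\ge300$ and $3p-7\le d\le 9p-190$, there is a canonical surface with $p_g=p$, $q\le4$ and canonical degree $d$.}
\bigskip

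All our surfaces carry a fibration $f:S\ra B$. We control $\Phi$ through a lower bound for the slopes of $f_*\om_{S/B}$ and an analysis of every single fibre. For Theorem \ref{irregular} the main point is that no Albanese fibre of the Cartwright--Steger surface is hyperelliptic. We deduce this from a semistability argument, without using equations.

For Theorem \ref{regular} the base must be rational. We twist the base changes of one of Hirzebruch's ball quotients \cite{Hi} so as to create many multiple fibres. These supply the required positivity, and they are chosen so that $K_S$ stays very ample along them.

Theorems \ref{irregular} and \ref{all} use published results on the Cartwright--Steger surface, listed in Section \ref{CS}, whose proofs are computer assisted. Theorem \ref{regular} does not depend on them. We do not determine the exact maximum outside the above progression, and we say nothing about $p<20$.

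\section{Canonical maps of fibred surfaces and of their quotients}

\subsection{A criterion}
Let $f:S\ra B$ be a fibration of a smooth projective surface, with connected fibres of genus $\ge2$, and set $V:=f_*\om_{S/B}$. We denote by $\mm(V)$ the least slope of a nonzero quotient bundle of $V$. By Fujita's theorem \cite{Fu}, $\mm(V)\ge0$. Since $R^1f_*\om_S=\om_B$ is locally free, the fibre of $V$ at any point $t$ is $H^0(F_t,\om_{F_t})$.

\begin{defin}
A fibre $F$ is {\bf good} if the holomorphic $2$-forms defined near $F$ have no common zero on $F$, separate the points of $F$, and separate the tangent vectors of $S$ at the points of $F$.
\end{defin}

A reduced fibre with $\om_F$ very ample is good. Indeed the sections of $\om_F$ extend, and their products with a local coordinate of $B$ take care of the vectors not tangent to $F$.

\begin{prop}\label{criterion}
(a) If $\mm(V)>0$, then $q(S)=g(B)$.

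(b) If $\mm(V)>1$, then $H^0(K_S)\ra H^0(\om_F)$ is onto for every fibre $F$, and the base ideal of $|K_S|$ along $F$ is that of the $2$-forms defined near $F$.

(c) Assume $\mm(V)>2$. Then $\Phi$ is birational if the general fibre is not hyperelliptic, and $\Phi$ is an embedding if all fibres are good.
\end{prop}

\begin{proof}
Part (a) follows from $q(S)=g(B)+h^0(V^\vee)$. If $D$ is an effective divisor on $B$ with $\deg D<\mm(V)$, then
$$H^1(V\otimes\om_B(-D))^\vee=\Hom(V,\hol_B(D))=0.$$
Hence $H^0(K_S)=H^0(f_*\om_S)$ surjects onto $f_*\om_S\otimes\hol_D$. For $\deg D=1$ this gives (b). For $\deg D=2$ it shows that the tautological bundle of $\PP(f_*\om_S)$ is very ample. So $\Phi$ is the relative canonical map followed by an embedding, and (c) follows.
\end{proof}

\subsection{Cyclic quotients}
Let $\tilde f:\tilde S\ra\tilde B$ be a fibration, with $\tilde V:=\tilde f_*\om_{\tilde S/\tilde B}$. Let a group $\Gamma$ of prime order $\ell$ act compatibly on $\tilde S$ and $\tilde B$, with finitely many fixed points on both. Let $S$ be the minimal resolution of $\tilde S/\Gamma$, fibred over $B:=\tilde B/\Gamma$, and set $\zeta:=\exp(2\pi i/\ell)$. For a fixed point $x\in\tilde B$, let $\s_x\in\Gamma$ be the element with $\s_x^*\tau=\zeta\tau$ for a suitable local coordinate $\tau$ at $x$.

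\begin{lemma}\label{quotient}
Suppose that, for each fixed point $x$, all eigenvalues of $\s_x^*$ on $H^0(\om_{F_x})$ have the form $\zeta^e$ with $e_x\le e\le \ell-1$, where $e_x\ge0$. Then
$$\mm(V)\ \ge\ \frac1\ell\Big(\mm(\tilde V)+\sum_x e_x\Big).$$
If a finite abelian group acts on $\tilde S$ over $\tilde B$ and commutes with $\Gamma$, the same statement holds for each of its eigenbundles separately.
\end{lemma}

\begin{proof}
Let $\varphi:\tilde B\ra B$ be the quotient map. Away from the fixed points, $\varphi^*V=\tilde V$. Near $x$, choose a basis of $\tilde V$ made of eigenvectors $\theta$. If $\s_x^*\theta=\zeta^e\theta$, the form $\tau^{-e}\theta\wedge d(\tau^\ell)$ is holomorphic and invariant. As quotient singularities are rational, it gives a holomorphic form on $S$. Thus $\tau^{-e}\theta$ is a local section of $V$.

Therefore $\tilde V(\sum e_x x)\subset\varphi^*V$, and both bundles have the same rank. The inequality follows by pulling back the quotients of $V$. The proof for an eigenbundle is identical.
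\end{proof}

\subsection{Nodal curves}

\begin{lemma}\label{nodal}
Let $C$ be a nodal curve with at least two nodes, whose components $R_i$ are smooth and non hyperelliptic of genus $\ge3$. Let $\eta$ be a line bundle which is trivial on each $R_i$. If the sections of $\om_C\otimes\eta$ take arbitrary values at any two nodes, then $\om_C\otimes\eta$ is very ample.
\end{lemma}

\begin{proof}
The sections vanishing at all nodes form the space $\bigoplus_i H^0(\om_{R_i})$. They have no common zero on the smooth locus of $C$, they embed it, and they generate the maximal ideal of each node. Together with the hypothesis, this shows that every subscheme of length two imposes independent conditions.
\end{proof}

\section{Irregular surfaces of maximal canonical degree}\label{CS}

\subsection{The Albanese fibres of the Cartwright--Steger surface}
The Cartwright--Steger surface $X$ \cite{CS} is a smooth compact ball quotient with $p_g=q=1$, $K_X^2=9$ and $c_2=3$. Let $\alpha:X\ra E$ be its Albanese map. We use the following results.

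\begin{enumerate}
\item[(X1)] \cite[Main Theorem]{CKY} The fibres of $\alpha$ are reduced, of genus $19$, and $X$ has Picard number $3$. The group $\mathrm{Aut}(X)=\langle\s\rangle$ has order $3$, and has three fixed points on $E$ and nine on $X$. One invariant fibre contains three fixed points of type $\frac13(1,1)$. Each of the other two contains three fixed points of type $\frac13(1,2)$.
\item[(X2)] \cite[Section 5]{Ri} (see also \cite{KY}) The three invariant fibres are smooth.
\item[(X3)] \cite[Theorem 3]{St} Every connected finite abelian \'etale cover of $X$ has $q=1$.
\end{enumerate}

The Milnor numbers of the critical points of $\alpha$ add up to $c_2=3$, and $\s$ permutes the singular fibres freely. So there are three singular fibres, each with one node. They are irreducible, since otherwise the Picard number would be at least $5$.

The bundle $V:=\alpha_*\om_X$ has rank $19$ and degree $\chi(\hol_X)=1$. The study of this bundle for surfaces with $p_g=q=1$ goes back to \cite{CC}.

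\begin{lemma}\label{stable}
$V$ is stable.
\end{lemma}

\begin{proof}
Since rank and degree are coprime, it suffices to prove semistability. On an elliptic curve the Harder--Narasimhan filtration splits. As $\mm(V)\ge0$ and $\deg V=1$, a non semistable $V$ is the sum of a semistable bundle of degree $1$ and a nonzero semistable bundle of degree $0$. By \cite{At}, the set of $L\in\Pic^0(E)$ with $\Hom(V,L)\neq0$ is then finite and not empty.

For $L\ne\hol_E$ we have $\Hom(V,L)=H^1(X,\alpha^*L)$. By Simpson's theorem \cite{Si}, the isolated points of the locus $\{H^1\ne0\}\subset\Pic^0(X)$ are torsion points. So there is a torsion bundle $L$, possibly trivial, with $\Hom(V,L)\ne0$. Base change by the cyclic cover of $E$ which trivializes $L$ gives a surface with $q\ge2$. This contradicts (X3).
\end{proof}

\begin{prop}\label{fibres}
For every fibre $F$ of $\alpha$, the sheaf $\om_F$ is very ample.
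\end{prop}

\begin{proof}
The general fibre is not hyperelliptic, because $X$ has no involution. By Noether's theorem, the multiplication map
$$\Sym^2V\ra\alpha_*\om_X^{\otimes2}$$
is generically surjective. The target has rank $54$ and degree $K_X^2+\chi(\hol_X)=10$, and its formation commutes with base change. The source is semistable of slope $2/19$. So the image has degree at least $54\cdot\frac2{19}>5$, and the cokernel has length at most $4$.

Now $F$ is an integral Gorenstein curve. If $\om_F$ is not very ample, then $F$ is a double cover of $\PP^1$ and its canonical system is the pull-back of $|\hol_{\PP^1}(18)|$ (see \cite[Section 1]{Ha}). The image of $\Sym^2H^0(\om_F)$ then has dimension $37$. So the cokernel has length at least $54-37=17$, a contradiction.
\end{proof}

\subsection{Cyclic covers}
Let $E_p\ra E$ be an isogeny whose kernel $G$ is cyclic of order $p$. Set $X_p:=X\times_EE_p$, with fibration $\alpha_p:X_p\ra E_p$.

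\begin{thm}\label{irregular}
The surface $X_p$ has $p_g=p$, $q=1$ and $K^2=9p$. For $p\ge20$ its canonical map is a birational morphism onto a surface of degree $9p$. For $p\ge39$ it is an embedding.
\end{thm}

\begin{proof}
The pull-back $V_p$ of $V$ is semistable of slope $p/19$. Hence $q=1$ and $p_g=\chi=p$, while $K^2=9p$. All fibres are good by Proposition \ref{fibres}, so Proposition \ref{criterion}(c) settles the case $p\ge39$.

Let $20\le p\le38$. By Proposition \ref{criterion}(b), $\Phi$ is a morphism which embeds every fibre. It is finite, since $K$ is ample. Its degree $m$ satisfies $m(p-2)\le9p$, so $m\le10<p$. For general $y\in\Sigma$ define
$$\mathrm{tr}(y):=\sum_{\Phi(x)=y}\alpha_p(x)\in E_p .$$
The group $G$ acts on $\Sigma$, and $\mathrm{tr}(gy)=\mathrm{tr}(y)+mg$. As $G$ is cyclic of order $p>m$, the rational map $\mathrm{tr}$ is not constant. Since $\alpha_p$ is the Albanese map, $\mathrm{tr}\circ\Phi$ is the composition of $\alpha_p$ with a finite \'etale map.

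Suppose $m>1$, and take two points of a general fibre of $\Phi$. They lie on distinct fibres $F_t,F_{t'}$ of $\alpha_p$. Both $\Phi(F_t)$ and $\Phi(F_{t'})$ contain the germ of the level curve of $\mathrm{tr}$ through the image point, so they coincide. Hence
$$h^0(V_p(-t-t'))=h^0(V_p(-t))=p-19>0 .$$
For $p\le37$ this is impossible, because $V_p(-t-t')$ is semistable of negative slope. For $p=38$ this bundle would be semistable of degree $0$ and rank $19$ with $19$ sections, hence trivial. Then $\dim\Hom(V_p,V_p)=19^2$. But $\Hom(V_p,V_p)$ is a sum of $38$ spaces $\Hom(V,V\otimes L)$ with $\deg L=0$, and each has dimension at most $1$ by Lemma \ref{stable}. Thus $m=1$.
\end{proof}

\section{Regular surfaces of maximal canonical degree}

\subsection{Some Belyi maps}

\begin{lemma}\label{belyi}
For every odd $n\ge85$ there is a map $\beta:\PP^1\ra\PP^1$ of degree $n$, branched only over $0,1,\infty$, with all ramification indices equal to $1$ or $5$, and with at least $17$ unramified points over $0$.
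\end{lemma}

\begin{proof}
We adapt Higman's method of joining diagrams along handles, see \cite{Co}. Permutations act on the right. A {\em diagram} of degree $n$ is a transitive pair $x,y\in\mathfrak S_n$ such that $x,y,xy$ have only cycles of length $1$ or $5$, with $(n-1)/2$ cycles of length $5$ in total. By Riemann's existence theorem and Hurwitz' formula, we need a diagram in which $x$ has at least $17$ fixed points. A {\em handle} is a pair $(a,b)$ of distinct fixed points of $x$ with $ay=b$.

Take the disjoint union $(x,y)$ of five diagrams with handles $(a_i,b_i)$. Put
$$c:=(a_1\dots a_5),\qquad c':=y^{-1}cy=(b_1\dots b_5),\qquad x':=c'^{-1}xc.$$
Then $x'$ is $x$ with two additional $5$-cycles, and $x'y=c'^{-1}(xy)c'$. So $(x',y)$ is again a diagram, which we call the {\em join}. Handles disjoint from the chosen ones survive in it.

We use two diagrams, both with $y=(1\,2\,3\,4\,5)$:
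\begin{itemize}
\item in degree $5$, $x=1$, with the disjoint handles $(1,2)$ and $(3,4)$;
\item in degree $7$, $x=(5\,4\,3\,6\,7)$, $xy=(1\,2\,3\,6\,7)$, with the handle $(1,2)$.
\end{itemize}
Perform $k\ge4$ successive joins on $4k+1$ such pieces, letting consecutive joins share one piece of degree $5$. Of the $3k+2$ pieces which are not shared, take $j$ of degree $7$, where $0\le j\le9$, and the others of degree $5$. The result has degree $n=20k+5+2j$, and every odd $n\ge85$ arises in this way. Its permutation $x$ has $2k+j$ cycles of length $5$, hence $10k+5-3j\ge18$ fixed points.
\end{proof}

\subsection{The construction}
Let $Y_0$ be the blow-up of $\PP^2$ at four general points, with exceptional curves $s_1,\dots,s_4$. The conics through the points give a fibration $\lambda:Y_0\ra\PP^1$ with sections $s_i$. Its three singular fibres lie over $0,1,\infty$. Each has two components, one meeting $s_i,s_j$ and the other meeting $s_k,s_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$.

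The union $D\sim-2K_{Y_0}$ of these ten curves has $15$ nodes. Let $\xi$ be the coordinate on the generic fibre with values $0,1,\lambda,\infty$ on $s_1,\dots,s_4$. The functions $\xi$, $\xi-1$, $\xi-\lambda$ are units on $Y_0\setminus D$.

Fix $\beta:B=\PP^1\ra\PP^1$ as in Lemma \ref{belyi}, and let $T\subset B$ be the set of unramified points over $\{0,1,\infty\}$. The surface $Y:=Y_0\times_{\PP^1}B$ is smooth, except for one singularity $uw=t^5$ over each ramification point of $\beta$. Let $h_1,h_2,h_3\in\CC(B)^*$ have divisors supported on $T$. We define $S$ as the normalization of $Y$ in the extension
$$y_1^5=h_1\,\xi,\qquad y_2^5=h_2\,(\xi-1),\qquad y_3^5=h_3\,(\xi-\lambda),$$
and we let $f:S\ra B$ be the induced fibration.

The Galois group of $S\ra Y$ is $A=(\ZZ/5)^3$. The local monodromy along a curve is the vector of the orders of the three right-hand sides, modulo $5$. Along the four sections we get a basis $\ga_1,\ga_2,\ga_3$ and $\ga_4=-\ga_1-\ga_2-\ga_3$. Along the fibres over $B\setminus T$ we get $0$.

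For $x\in T$, write the fibre of $Y$ as $L_x+L'_x$, where $L_x$ meets $s_i,s_j$ and $L'_x$ meets $s_k,s_l$. Set
$$H_x:=\langle\ga_i,\ga_j\rangle,\qquad H'_x:=\langle\ga_k,\ga_l\rangle,\qquad v_x:=\ga_i+\ga_j ,$$
so that $H_x\cap H'_x=\langle v_x\rangle$. Let $a_x,a'_x$ be the local monodromies along $L_x,L'_x$. A principal divisor has degree $0$ on the $(-1)$-curve $L_x$, whence
$$a'_x=a_x-v_x .$$
The divisors of the $h_i$ are arbitrary divisors of degree $0$ on $T$. So the elements $a_x\in A$ can be prescribed freely, subject only to their sum being a certain fixed element of $A$.

We call $a_x$ {\bf admissible} if $a_x\notin H_x\cup H'_x$. Equivalently, both coordinates of its class in
$$A/\langle v_x\rangle=H_x/\langle v_x\rangle\oplus H'_x/\langle v_x\rangle\cong(\ZZ/5)^2$$
are nonzero. We label the components in the same way at all points of $T$ over $0$, and write $v$ for the common value of $v_x$ there.

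\medskip
{\bf Choice of the monodromies.} All the $a_x$ are admissible. At $15$ of the points over $0$, they run through the $15$ elements of $A$ whose classes modulo $v$ are $(1,1)$, $(1,2)$, $(3,2)$.
\medskip

This choice is possible. There are two more points of $T$ over $0$, and every element of $A$ is a sum of two admissible ones, so the sum of the $a_x$ can be adjusted.

\begin{lemma}\label{invariants}
$S$ is smooth, $K_S$ is ample, $K_S^2=225n$ and $\chi(\hol_S)=25n$.
\end{lemma}

\begin{proof}
At each node of the branch divisor of $S\ra Y$ the two local monodromies are independent, by admissibility. So $S$ is smooth over the smooth locus of $Y$ \cite[Proposition 3.1]{Pa}.

Near a singular point $uw=t^5$, the cover is unramified off the point. The vanishing cycle has monodromy $\pm(\ga_i+\ga_j)\neq0$, and the local fundamental group is $\ZZ/5$. Hence $S$ consists there of $25$ copies of the smooth cover $(U,W)\mapsto(U^5,W^5,UW)$.

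The finite map $S\ra Y_0$ has degree $125n$. It is \'etale off $D$ and has ramification index $5$ along every curve over $D$. Thus $K_S$ is numerically the pull-back of $K_{Y_0}+\frac45D\equiv-\frac35K_{Y_0}$. It is ample, and $K_S^2=125n\cdot\frac95=225n$.

The complement of $D$, the smooth part of $D$ and the set of nodes of $D$ have Euler numbers $2$, $-10$, $15$. Their points have $125n$, $25n$, $5n$ preimages respectively. So $c_2(S)=75n$, and Noether's formula gives $\chi=25n$.
\end{proof}

\subsection{The canonical map}

\begin{prop}\label{good}
Every fibre of $f$ is good.
\end{prop}

\begin{proof}
{\bf Smooth fibres.} The quotient of such a fibre by $\langle\ga_4\rangle$ is the $(\ZZ/5)^2$-cover of $\PP^1$ with three branch points, that is, the Fermat quintic. So the fibre is not hyperelliptic.

{\bf Fibres over the ramification points of $\beta$.} Such a fibre $F$ is reduced, with $25$ nodes. Define $H,H'$ as $H_x,H'_x$ above. The components of $F$ are ten Fermat quintics, indexed by $A/H$ and by $A/H'$. The nodes are indexed by $A/(H\cap H')\cong A/H\times A/H'$. So the dual graph is the complete bipartite graph $K_{5,5}$.

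This graph stays connected when two edges are removed. Hence the residues of a section of $\om_F$ at two nodes are arbitrary, and $\om_F$ is very ample by Lemma \ref{nodal}.

{\bf Fibres over $x\in T$.} The fibre is $5C$, where $C=R+R'$ and $R,R'$ are the reduced preimages of $L_x,L'_x$. They are smooth, and they meet transversally in $5$ points. They are irreducible, because $H_x$ and $a_x$ generate $A$, as do $H'_x$ and $a'_x$. Put $\eta:=\hol_C(-C)$, so that
$$\hol_C(K_S-jC)=\om_C\otimes\eta^{j+1}.$$

Over a small disc around $x$, the normalized base change $t=\tau^5$ is the \'etale cyclic cover defined by $\hol(C)$. Its central fibre $F$ is as in the previous case. Since $F$ has five components over each of $R$ and $R'$, the cover $F\ra C$ is trivial over both. Hence $R,R'$ are Fermat quintics, and $\eta$ is obtained by gluing trivial bundles with fifth roots of unity $\zeta_1,\dots,\zeta_5$. These are pairwise distinct, because $K_{5,5}$ has no double edge.

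For $j=1,2$, the residues on $R$ of the sections of $\om_C\otimes\eta^j$ therefore fill the space
$$\Big\{\rho\in\CC^5\ \Big|\ \sum\rho_i=\sum\zeta_i^j\rho_i=0\Big\}.$$
Any three coordinates can be prescribed in this space. By Lemma \ref{nodal}, both $\om_C\otimes\eta$ and $\om_C\otimes\eta^2$ are very ample.

Over the disc, each sheaf $R^1f_*\hol(K_S-jC)$ is a direct summand of the first direct image of the canonical sheaf of the \'etale cover, so it is torsion free. Consequently every section of $\hol_C(K_S-jC)$ extends to a section of $K_S-jC$ near $C$. For $j=0$ we obtain forms which embed $C$; this includes all tangent vectors of $S$ at the nodes of $C$. For $j=1$ we obtain, at each smooth point of $C$, a form which is a local equation of $C$. So the fibre is good.
\end{proof}

\begin{prop}\label{positive}
$\mm(f_*\om_{S/B})\ge\frac{12}5$.
\end{prop}

\begin{proof}
Write $f_*\om_{S/B}=\bigoplus_\psi V_\psi$, where $\psi\in\Hom(A,\ZZ/5)$ and $a^*=\zeta^{\psi(a)}$ on $V_\psi$. We have $V_0=0$, since the fibres of $Y$ are rational. Fix $\psi\neq0$.

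Let $\tilde B\ra B$ be a cyclic cover of degree $5$ branched exactly over $T$. The normalization $\tilde S$ of $S\times_B\tilde B$ is \'etale over $S$, so Lemma \ref{quotient} applies. The local monodromy of $\tilde S\ra Y$ along $L_x$ is $(a_x,\s_x)$. Hence $\s_x$ acts as $-a_x$ on the components over $L_x$, and likewise as $-a'_x$ on those over $L'_x$. On the $\psi$-eigenspace of $H^0(\om_{F_x})$, the only possible eigenvalues of $\s_x^*$ are therefore $\zeta^{-\psi(a_x)}$ and $\zeta^{-\psi(a'_x)}$. We may thus take
$$e_x=\min\big\{[-\psi(a_x)],\ [-\psi(a_x)+\psi(v_x)]\big\},$$
where $[\ \cdot\ ]$ is the representative in $\{0,\dots,4\}$. By Fujita's theorem and Lemma \ref{quotient}, it suffices to show that the $15$ chosen points contribute at least $12$ to $\sum e_x$.

Assume $\psi(v)\ne0$. As $a_x$ runs through a coset of $\langle v\rangle$, the five pairs above are the edges of a $5$-cycle on $\{0,\dots,4\}$. Their minima add up to at least $0+0+1+1+2=4$. The three cosets give at least $12$.

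Assume $\psi(v)=0$. The three classes generate $A/\langle v\rangle$ and have sum $0$. So the three corresponding values of $[-\psi]$ add up to a positive multiple of $5$, and the contribution is at least $25$.
\end{proof}

\begin{thm}\label{regular}
For every odd $n\ge85$, the surface $S$ has $q=0$, $p_g=25n-1$, $K_S^2=9(p_g+1)$, and its canonical map is an embedding. Hence $\demb(p)=\dmax(p)=9p+9$ for all $p\equiv24\pmod{50}$, $p\ge2124$.
\end{thm}

\begin{proof}
By Propositions \ref{criterion}, \ref{good} and \ref{positive}, $q(S)=0$ and $\Phi$ is an embedding. The invariants come from Lemma \ref{invariants}, and the maximality from \eqref{bounds}.
\end{proof}

\section{The intermediate canonical degrees}

In this section $p\ge300$.

\subsection{Degrees from $8p-71$ to $9p-190$}
Ramified base change of a ball quotient is the method of Sommese \cite{So}. We apply it to the fibration $X/\langle\s\rangle\ra P:=E/\langle\s\rangle\cong\PP^1$; other coverings of this quotient are studied in \cite{RR}. Let $z_1,z_2,z_3\in P$ be the branch points of $E\ra P$, with $z_1$ under the fixed points of type $\frac13(1,1)$.

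Let $B\ra P$ be a connected cover of degree $N$ and genus $b$. We assume that its ramification indices over the $z_i$ are $1$ or $3$, and that its other branch points do not lie under singular fibres of $\alpha$. Let $r_1$ be the number of unramified points over $z_1$, and $r_2$ the total number of those over $z_2$ and $z_3$. We assume $r_1>0$.

The normalization $\tilde B$ of $B\times_PE$ is a connected cyclic triple cover of $B$ with $r_1+r_2$ branch points. So
$$\varrho:=2g(\tilde B)-2=6(b-1)+2r_1+2r_2 .$$
The surface $\tilde S:=X\times_E\tilde B$ is smooth, with $K^2=9N+72\varrho$ and $c_2=3N+36\varrho$. On it $\s$ has $3r_1$ fixed points of type $\frac13(1,1)$ and $3r_2$ of type $\frac13(1,2)$. For the minimal resolution $S$ of $\tilde S/\langle\s\rangle$ we get
\begin{equation}\label{chern}
K_S^2=3N+24\varrho-r_1,\qquad c_2(S)=N+12\varrho+5r_1+8r_2 .
\end{equation}

\begin{lemma}\label{base}
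There is a number $\e\in\{0,1\}$, depending only on $X$, with the following property. If $N\ge115$, then $S$ is a canonical surface with $q=b$ and $d=K_S^2-\e r_1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{stable} and \ref{quotient}, the fibration $f:S\ra B$ has $\mm(f_*\om_{S/B})\ge N/57>2$. By Proposition \ref{criterion}, $q=b$, the map $\Phi$ is birational, and the base scheme can be computed locally over $B$. We show that it consists of $\e r_1$ reduced points; in particular $S$ is minimal. By Proposition \ref{fibres}, only the fibres over the $r_1+r_2$ unramified points matter. There the $2$-forms on $S$ are the invariant $2$-forms near an invariant fibre $F$ of $X$.

Choose coordinates $(z,\tau)$ diagonalizing $\s$ at each fixed point $Q_1,Q_2,Q_3\in F$, with $\tau$ a coordinate on $E$. The rotation of $F$ is the same at the three points. So $F\ra C:=F/\langle\s\rangle$ is a simple cyclic cover of a curve of genus $6$. It is defined by a line bundle $M$ of degree $1$, whose pull-back is $\hol_F(Q_1+Q_2+Q_3)$. The eigenspaces of $H^0(\om_F)$ are
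$$W_i=H^0(\om_C\otimes M^i),\qquad i=0,1,2,$$
and at a fixed point a generator of $\om_C\otimes M^i$ corresponds to $z^{2-i}dz$. We extend the elements of $W_i$ to eigensections of $V$.

The system $W_2$ is free, having degree $2g(C)$. The system $W_1$ is free unless $M=\hol_C(y)$ for a point $y$, in which case its base divisor is $y$. Such a point $y$ is not a branch point. Indeed, if it were the image of $Q_1$, then $Q_2+Q_3\sim2Q_1$ and $F$ would be hyperelliptic.

For type $\frac13(1,2)$, the forms $W_2\wedge d\tau$ are invariant and have no common zero. The resolution is crepant, so there is no base point.

For type $\frac13(1,1)$, the invariant forms are generated by $W_1\wedge d\tau$, $\tau W_2\wedge d\tau$ and $\tau^2W_0\wedge d\tau$. At a fixed point they generate $(z,\tau)\,dz\wedge d\tau$. Since $d(z^3)\wedge d(\tau/z)=3z\,dz\wedge d\tau$, and symmetrically in the other chart, there is no base point on the exceptional curve. Elsewhere the base scheme is empty if $M$ is not effective, and it is the reduced point $y$ if $M=\hol_C(y)$. We set $\e=0$ or $\e=1$ accordingly.
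\end{proof}

For $N\ge115$, formula \eqref{chern} and Lemma \ref{base} give
\begin{equation}\label{pd}
\begin{aligned}
p_g&=\tfrac13(N+19r_1+20r_2)+19(b-1),\\
9p_g-d&=(10+\e)r_1+12r_2+27(b-1).
\end{aligned}
\end{equation}

\begin{prop}\label{high}
Every $d$ with $8p-71\le d\le9p-190$ is the degree of a canonical surface with $p_g=p$ and $q\le4$.
\end{prop}

\begin{proof}
Take the disjoint union of the following covers of $P$:
\begin{itemize}
\item one cover $E_m\ra E\ra P$, where $E_m\ra E$ is an isogeny of degree $m$;
\item $u$ copies of the identity;
\item $v$ cyclic triple covers branched at $z_2,z_3$;
\item $w$ cyclic triple covers branched at $z_1,z_2$.
\end{itemize}
Add $u+v+w+c$ pairs of general branch points, where $c\ge0$. Give the two points of each pair the same transposition as monodromy, choosing the transpositions so that the cover becomes connected. Then
$$b=1+c,\quad N=3m+u+3v+3w,\quad r_1=u+3v,\quad r_2=2u+3w .$$
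If $m\ge39$ and $u+v>0$, then \eqref{pd} reads
\begin{align*}
p_g&=m+20u+20v+21w+19c,\\
9p_g-d&=(34+\e)u+(30+3\e)v+36w+27c .
\end{align*}

Let $k:=9p-d$, so that $190\le k\le p+71$. For either value of $\e$ there are $u,v\in\{0,1,2\}$ with
$$(34+\e)u+(30+3\e)v\equiv k\pmod 9 .$$
If $u=v=0$, replace $v$ by $3$. The left-hand side is at most $136$, so $k$ exceeds it by $9l$ with $l\ge6$. Write $l=4w+3c$ with $w\ge0$ and $0\le c\le3$. Finally define $m$ by the condition $p_g=p$. Comparing coefficients, we find
$$m\ \ge\ p-\tfrac{19}{27}k\ \ge\ \tfrac1{27}(8p-1349)\ >\ 38 ,$$
as required.
\end{proof}

\subsection{Degrees from $3p-7$ to $8p-72$}
Here known methods suffice: bidouble covers with triple points \cite{Ca99} and genus $3$ fibrations \cite{AK,As,CP}. We give the details, since we need to prescribe $p_g$ and $d$.

\begin{prop}\label{low}
Every $d$ with $3p-7\le d\le8p-72$ is the degree of a regular canonical surface with $p_g=p$ and free canonical system.
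\end{prop}

\begin{proof}
Consider $Q=\PP^1\times\PP^1\ra B=\PP^1$. The type $(a,b)$ means degree $a$ on the fibres and degree $b$ on the horizontal lines. Let $Z$ be a finite set contained in $a+1$ horizontal lines, with $k_j\le b$ points on the $j$-th line and at most $a$ points on each fibre. Then $\sI_Z(a,b)$ is globally generated. Indeed it is relatively generated, and by Lagrange interpolation its direct image is $\bigoplus_j\hol_B(b-k_j)$.

In the first two cases below, Bertini's theorem therefore gives smooth, pairwise transversal curves $D_1,D_2,D_3$ with $D_1\cap D_2\cap D_3=Z$ and $D_j+D_k\sim2L_i$. Let $S$ be the smooth bidouble cover of the blow-up of $Q$ at $Z$ branched on their strict transforms. Let $y_i=0$ be the ramification curves. By \cite{Ca99,Pa},
$$H^0(K_S)=\bigoplus_i y_i\,H^0(K_Q+L_i),\qquad K_S^2=\Big(2K_Q+\sum D_i\Big)^2-|Z| ,$$
and $f_*\om_S$ is the sum of the direct images of the $K_Q+L_i$. In both cases each $K_Q+L_i$ has type $(a,b)$ with $a\ge0$ and $b\ge1$. So $|K_S|$ is free, as the $y_i$ have no common zero, and $\mm(f_*\om_{S/B})\ge3$. By Proposition \ref{criterion}, $q=0$ and $d=K_S^2$, provided the general fibre is not hyperelliptic.

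{\bf Case 1: $4p-3\le d\le8p-72$.} Let $h\ge5$ be such that $\nu:=p+5-4h\ge4$. Let $D_3$ consist of $\nu$ fibres. Let $D_1,D_2$ have types $(4,b_1),(4,b_2)$, where $b_1+b_2=2h$, $b_i\ge4$ and $b_i\equiv\nu\pmod 2$. We choose $Z\subset D_3$ among the off-diagonal points of a $5\times5$ grid, which allows any cardinality $|Z|\le\min(4\nu,20)$. The general fibre is bielliptic of genus $5$, hence not hyperelliptic. We find
$$p_g=4h+\nu-5=p,\qquad K_S^2=8(p+1)-16h-|Z|=4p+4\nu-12-|Z| .$$
Letting $h$ vary and $0\le|Z|\le15$, we cover an interval with upper end $8p-72$. For the largest $h$ we have $\nu\le7$, and $|Z|\le4\nu-9$ takes us down to $4p-3$.

{\bf Case 2: $3p-3\le d\le4p-4$.} Let $D_i$ have type $(2,b_i)$, where the $b_i$ have the same parity, differ by at most $2$, and add up to $p+3$. Then $3\min b_i\ge p-1$, so any $|Z|\le p-1$ is allowed. The $D_i$ cut three independent quadratic forms on a general fibre of $Q$, so $(y_1:y_2:y_3)$ maps the general fibre of $S$ isomorphically onto a plane quartic. We find $p_g=p$ and $K_S^2=4p-4-|Z|$.

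{\bf Case 3: $d=3p-7+j$ with $0\le j\le3$.} Let $V=\bigoplus_{i=1}^3\hol_B(a_i)$, where the $a_i$ differ by at most $1$ and add up to $p+3$. Write $2c=p+3+j+\delta$ with $\delta\in\{0,1\}$. Consider the $\PP(1,1,1,2)$-bundle $\mathrm{Proj}\,\Sym(V\oplus\hol_B(c))$, where $\hol_B(c)$ has weight $2$. Its tautological class $H$ and its fibre $F$ satisfy $H^3F=\frac12$ and $H^4=\frac14(2p+6+c)$.

The systems $|2H-(c-j)F|$ and $|4H-(2c-\delta)F|$ are free. General members meet in a smooth surface $S$ which avoids the singular curve of the bundle, and whose general fibre is a plane quartic. By adjunction, $\om_{S/B}=\hol_S(H)$. This sheaf is generated by $V$, and its direct image is $V$. Hence $p_g=p$, the system $|K_S|$ is free, and
$$K_S^2=H^2\cdot S-16=3(p+3)+j-16=3p-7+j .$$
Proposition \ref{criterion} concludes the proof.
\end{proof}

Propositions \ref{high} and \ref{low} together prove our last result.

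\begin{thm}\label{all}
For all integers $p\ge300$ and $3p-7\le d\le9p-190$, there is a canonical surface with $p_g=p$, $q\le4$ and canonical degree $d$. \qed
\end{thm}

\begin{thebibliography}{CKY}

\bibitem[As]{As} T. Ashikaga, \emph{A remark on the geography of surfaces with birational canonical morphisms}, Math. Ann. 290 (1991).

\bibitem[AK]{AK} T. Ashikaga, K. Konno, \emph{Algebraic surfaces of general type with $c_1^2=3p_g-7$}, T\^ohoku Math. J. 42 (1990).

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).

\bibitem[BC]{BC} I. Bauer, F. Catanese, \emph{A volume maximizing canonical surface in $3$-space}, Comment. Math. Helv. 83 (2008).

\bibitem[Be]{Be} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979).

\bibitem[CKY]{CKY} D. Cartwright, V. Koziarz, S.-K. Yeung, \emph{On the Cartwright--Steger surface}, J. Algebraic Geom. 26 (2017); arXiv:1412.4137.

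\bibitem[CS]{CS} D. Cartwright, T. Steger, \emph{Enumeration of the $50$ fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem[Ca1]{Ca99} F. Catanese, \emph{Singular bidouble covers and the construction of interesting algebraic surfaces}, Contemp. Math. 241 (1999).

\bibitem[Ca2]{Ca18} F. Catanese, \emph{On the canonical map of some surfaces isogenous to a product}, Contemp. Math. 712 (2018); arXiv:1704.01100.

\bibitem[CC]{CC} F. Catanese, C. Ciliberto, \emph{Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. 2 (1993).

\bibitem[CP]{CP} F. Catanese, R. Pignatelli, \emph{Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[Co]{Co} M. Conder, \emph{Generators for alternating and symmetric groups}, J. London Math. Soc. 22 (1980).

\bibitem[Fu]{Fu} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

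\bibitem[Ha]{Ha} R. Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. 26 (1986).

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[KY]{KY} V. Koziarz, S.-K. Yeung, \emph{Stability of the Albanese fibration on the Cartwright--Steger surface}, arXiv:2001.02141.

\bibitem[Pa]{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991).

\bibitem[Ri]{Ri} C. Rito, \emph{Surfaces with canonical map of maximum degree}, J. Algebraic Geom. 31 (2022); arXiv:1903.03017.

\bibitem[RR]{RR} C. Rito, X. Roulleau, \emph{On a sequence of singular ball quotient surfaces on the line $K^2=9\chi-18$}, arXiv:2510.09588.

\bibitem[Ro]{Ro} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, Princeton, 1990.

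\bibitem[Si]{Si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem[So]{So} A. J. Sommese, \emph{On the density of ratios of Chern numbers of algebraic surfaces}, Math. Ann. 268 (1984).

\bibitem[St]{St} M. Stover, \emph{On general type surfaces with $q=1$ and $c_2=3p_g$}, Manuscripta Math. 159 (2019); arXiv:1706.01992.

\bibitem[Vi]{Vi} S. Vidussi, \emph{The slope of surfaces with Albanese dimension one}, arXiv:1706.02396.

\bibitem[Ye]{Ye} S.-K. Yeung, \emph{Very ampleness of line bundles and canonical embedding of coverings of manifolds}, Compositio Math. 123 (2000).

\end{thebibliography}

\end{document}
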